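# A short proof of the (5/4+ε)-approximation for pseudo-polynomial strip packing

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Strip Packing, rectangles have to be placed into a strip of width $W$ so that the packing is as low as possible. If the running time may depend polynomially on $W$, no ratio below $5/4$ is possible unless $\mathrm P=\mathrm{NP}$. Jansen and Rau reached the ratio $5/4+\varepsilon$ by a long analysis of the structure of optimal packings. We give a short, self-contained proof of their theorem. Its core is the statement that every integral packing of height $4s$ can be turned into one of height $5s$ that consists of a number of rows depending only on $s$. The main rearrangement involves only tall items, and the short items between them are put back by an area argument. The proof also covers Strip Packing with rotations and Contiguous Moldable Task Scheduling.

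## 1 Introduction

An instance of Strip Packing consists of a strip of width $W\in\mathbb N$ and a set $\mathcal I$ of $n$ rectangles, called items. Item $i$ has a positive integral width $w(i)\le W$ and a positive integral height $h(i)$. We write $a(\mathcal I')$ for the total area of a set $\mathcal I'$ of items. A packing places the items at integral coordinates in $[0,W]\times[0,\infty)$, without rotating them and with disjoint interiors. The smallest possible height of a packing is denoted by $\mathrm{OPT}$.

We consider algorithms whose running time may be polynomial in $W$. Henning, Jansen, Rau and Schmarje [6] showed that such algorithms cannot have a ratio below $5/4$ unless $\mathrm P=\mathrm{NP}$. The purpose of this paper is a simpler proof of the matching upper bound.

**Theorem 1** (Jansen and Rau [9])**.** *For every $\varepsilon>0$, a packing of height at most $(5/4+\varepsilon)\mathrm{OPT}$ can be computed with $O(n\log n)\cdot W^{O_\varepsilon(1)}$ operations.*

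In Contiguous Moldable Task Scheduling on $W$ machines, each item comes with a list of shapes, at most one for each width, and we may choose which shape to pack. Strip Packing with rotations by 90 degrees is a special case. The results of [9] for these two problems follow from our proof as well.

**Theorem 2** (Jansen and Rau [9])**.** *For every $\varepsilon>0$, Strip Packing with rotations and Contiguous Moldable Task Scheduling can be approximated within $5/4+\varepsilon$ with $(nW)^{O_\varepsilon(1)}$ operations.*

### Related Work

**Strip Packing.** The problem goes back to Baker, Coffman and Rivest [1]. In polynomial time, the ratio $5/3+\varepsilon$ is achievable [5], and a ratio below $3/2$ is not unless $\mathrm P=\mathrm{NP}$. In pseudo-polynomial time, the ratio went from $3/2+\varepsilon$ [12] to $7/5+\varepsilon$ [14], then to $4/3+\varepsilon$ [3, 8], and finally to $5/4+\varepsilon$ [9]. The argument of [9] was later adapted to Demand Strip Packing [10]. We are not aware of an earlier simplification of it.

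Our only subroutine is Next Fit Decreasing Height (NFDH) by Coffman et al. [2]. It takes the items by nonincreasing height and places them side by side on a shelf. When an item does not fit, it opens a new shelf directly above. Inside a box, it stops when the new shelf does not fit. Part (a) of the following lemma is the only packing result that we use without proof.

**Lemma 1** (see [2])**.** *Let the items of $\mathcal I'$ have width at most $\omega$ and height at most $\eta$.*

*(a) NFDH packs $\mathcal I'$ into the strip with height at most $2a(\mathcal I')/W+\eta$.*

*(b) In a box $B$, NFDH either packs all of $\mathcal I'$ or leaves an area of at most $\omega h(B)+\eta w(B)$ unused. If $h(B)$ and all item heights are integers, the bound improves to $\omega h(B)+(\eta-1)w(B)$.*

*Proof of (b).* If $w(B)\le\omega$, we may leave $B$ empty. Otherwise, let $h_1,\dots,h_q$ be the heights of the shelves, and let $h_{q+1}$ be the height of the first item left over. Shelf $j$ is filled to a width of more than $w(B)-\omega$ with items of height at least $h_{j+1}$. Hence the packed area is at least $(w(B)-\omega)(h_2+\dots+h_{q+1})$. Since $h_1+\dots+h_{q+1}>h(B)$, the second factor exceeds $h(B)-\eta$. In the integral case it is at least $h(B)+1-\eta$. ∎

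### Methodology and Organization of this Paper

Call an item tall if it takes more than a quarter of the packing height. Up to three tall items can lie above one another, and the difficulty is to bring them into a bounded number of groups without cutting any of them.

In [9], the short items between the tall ones are collected into pseudo items, which are fused and then reordered together with the tall items. This leads to nine kinds of subareas per box and relies on further reordering lemmas from [8]. Afterwards, a configuration LP and a separate case analysis are needed to restore the sliced items. Our proof avoids these steps by three changes.

1. **The extra height is inserted at the middle line.** Every box in which two tall items lie above one another contains this line. Hence each column has a single difficult box, and this box receives all of the extra height.
2. **The short items are removed from that box.** We reorder the tall items alone and push them together, so that almost every column has a single gap. NFDH wastes less than the inserted height in a gap. The short items therefore fit again by their area, with room to spare for all items lost elsewhere.
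3. **The structure is proved for packings of constant integral height.** The accuracy $\varepsilon$ and the usual item classes do not occur in this part.

Several ingredients come from earlier work.

- From Jansen and Rau [9] we take the threshold for tall items and the idea of inserting the extra quarter inside the packing. The idea of moving a middle item up or down, to separate it from one of its two neighbors, is also theirs.
- Sorting two layers in opposite directions (Lemma 2) and rounding heights by stretching are from Nadiradze and Wiese [14].
- Sorting columns by their pattern, and filling containers by a dynamic program, appear in Gálvez et al. [3].
- Linear grouping and the removal of medium items follow [13] and [11].
- The choice of the number of widest items is a familiar device from scheduling, see for example [7]. The area argument is in the spirit of Graham's bound for list scheduling [4].

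Section 2 treats two layers of items, and Section 3 treats three layers with items that must not be moved. Section 4 proves the structure result and reduces arbitrary instances to it. Section 5 contains the algorithms.

## 2 The Simplified Case

Until the end of Section 4.1, $s$ is a positive integer, all coordinates are integers, and all items lie in $[0,W]\times[0,5s]$. The notation $O_s(\cdot)$ hides computable factors that depend on $s$ only.

The *span* of a placed item is its projection to the $x$-axis, and its *extent* is its projection to the $y$-axis. There are $O_s(1)$ possible extents. A *column* is a vertical strip $[x,x+1]\times\mathbb R$. Given an interval $J$ of the $x$-axis, an item *meets* $J$ if they share a column, and it is *contained* in $J$ if its span is. It *crosses* a point $x$ if $x$ lies in the interior of its span.

A *track* is a set of items no two of which share a column. A *row* is a set of items with the same extent that stand side by side without gaps.

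We begin with two tracks and no items that cross the ends of the interval.

**Lemma 2.** *Let $A$ and $B$ be tracks contained in an interval $J$, such that $a$ lies below $b$ whenever $a\in A$ and $b\in B$ share a column. By horizontal shifts we can keep this property and achieve that $A$ fills an initial part of $J$, that $B$ fills a final part of $J$, and that both consist of $O_s(1)$ rows.*

*Proof.* Line up $A$ from the left end of $J$ by nonincreasing upper edge. Line up $B$ from the right end of $J$ by nondecreasing lower edge. Break ties so that equal extents are consecutive.

Suppose that $a\in A$ and $b\in B$ now share a column, and that the upper edge of $a$ is higher than the lower edge of $b$. Consider $a$ with the items of $A$ to its left, and $b$ with the items of $B$ to its right. The total width of these two sets exceeds the length of $J$. So some $a'$ from the first set and some $b'$ from the second shared a column originally. But the upper edge of $a'$ is higher than the lower edge of $b'$, a contradiction. ∎

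We also use a simpler operation. To *group* a track in $J$, we leave its items that cross an end of $J$ in place. Its items contained in $J$ are lined up in the remaining part of $J$, with equal extents consecutive. They then form $O_s(1)$ rows.

## 3 Reordering in the General Case

An item is *tall* if its height exceeds $s$, and *short* otherwise. In a packing of height at most $4s$, a tall item is a *bottom* item if its upper edge is at most $2s$. It is a *top* item if its lower edge is at least $2s$, and a *middle* item otherwise. Each of these three classes is a track.

**Lemma 3.** *Consider a packing of tall items of height at most $4s$ in which every item meets an interval $K$. Call the items that cross an end of $K$ unmovable, and raise all top items by $s$. Then we can shift the movable items horizontally within $K$, and raise some movable middle items by $s$, so that we obtain a packing in which each of the three classes is a track consisting of $O_s(1)$ rows.*

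*Proof.* The bottom items lie below the line $y=2s$, and the raised top items lie above the line $y=3s$. Call a middle item *low* if its original lower edge is less than $s$, and *high* if its original upper edge is greater than $3s$. We use three facts.

- **(F1)** Before any horizontal shifts, middle items can be raised by $s$ without creating an overlap, because everything above them has been raised.
- **(F2)** In the given packing, a low item shares no column with a bottom item, and a high item shares none with a top item. There is no room for a tall item in these places.
- **(F3)** A raised middle item that is not low lies above $y=2s$, so it never overlaps a bottom item. An unraised middle item that is not high lies below $y=3s$, so it never overlaps a top item.

To *settle* an interval $J\subseteq K$ means to rearrange the items contained in $J$ within $J$, as in the lemma, while all other items stay untouched. If we cut $J$ at a constant number of points, it suffices to settle each part. Indeed, at most three items cross each cut, and we count them as rows of their own.

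*Step 1: Preparation.* An interval that lies within the span of one middle item is settled by grouping the bottom and the top track. No overlap arises, since all bottom items meeting the interval lie below that item and all top items meeting it lie above. The same grouping settles an interval that meets no middle item. In particular, we can cut off the parts of $K$ covered by unmovable middle items.

Next, consider the remaining items that are both low and high. By (F2), they share no column with any other item. In the smallest interval containing them, move their columns to the right end, ordered by extent, and keep the order of all other columns. This tears no item apart and preserves (F1)–(F3). These items now form $O_s(1)$ rows in an interval of their own, which we cut off.

It remains to settle intervals $J$ such that no middle item crosses an end of $J$ and no item in $J$ is both low and high. All further cuts of $J$ are made at ends of middle items, so they preserve both properties.

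*Step 2: $J$ contains no high item, or no low item.* If there is no low item, we raise all middle items in $J$ and reflect by $y\mapsto 5s-y$. This exchanges bottom with top, low with high, and raised with unraised. So we may assume that there is no high item.

Let $d$ be a middle item in $J$ with the smallest lower edge. We cut at both ends of $d$ and settle its span by Step 1. By left–right symmetry, it suffices to settle the part $[l,r]$ of $J$ to the left of $d$.

If a bottom item $\beta$ crosses $l$, let $[l,p]$ be the part of $[l,r]$ that it covers. Otherwise let $p=l$. If a middle item $e$ crosses $p$, it shares a column with $\beta$ and is therefore not low. We raise $e$, using (F1), and do not shift it. Now we proceed as follows.

- Group the top track separately to the left of $e$, in the span of $e$, and to the right of $e$. If $e$ does not exist, group it in $[l,r]$. The top items that share a column with $e$ remain the same, and by (F3) no other middle item can overlap a top item.
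- Group the middle track in $[l,p]$. The items concerned lie above $\beta$, which is the only bottom item there.
- Apply Lemma 2 in $[p,r]$, where $A$ consists of the bottom items and $B$ of the middle items contained in $[p,r]$.

Only two further items could interfere with the last operation. The first is $e$. It lies above all bottom items by (F3), and it shares no column with $B$, since $B$ is pushed away from it. The second is a bottom item crossing $r$. It lies below $d$ and hence below all of $B$, and it shares no column with $A$, since $A$ is pushed away from it. Thus $[l,r]$ is settled.

*Step 3: $J$ contains high and low items.* If all low items lie to the left of all high items, one cut leads to Step 2. Otherwise, we cut off the part to the left of the first high item and the part to the right of the last low item. Step 2 applies to both. So we may assume that $J$ begins with a high item and ends with a low item.

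Let $J_H$ be the smallest interval containing the high items of $J$, and let $J_L$ be the smallest one containing its low items. If they share no column, one cut again leads to Step 2. Otherwise $J=J_H\cup J_L$. By (F2), no top item crosses an end of $J_H$, and no bottom item crosses an end of $J_L$.

Raise the high items and all middle items in $J\setminus J_L$. The raised middle items are contained in $J_H$ and are not low. The unraised ones are contained in $J_L$ and are not high. We apply Lemma 2 twice, see Figure 1:

- in $J_H$, with the raised middle items as $A$ and the top items as $B$;
- in $J_L$, with the bottom items as $A$ and the unraised middle items as $B$.

```
         |<-------------- J_H -------------->|
top      |                  pushed right --> |  grouped  |
middle   | <-- raised                       unraised --> |
bottom   |  grouped  | <-- pushed left                   |
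                     |<-------------- J_L -------------->|
```
*Figure 1: The two applications of Lemma 2 in Step 3.*

The raised middle items now fill an initial part of $J$, and the unraised ones fill a final part. Their total width is at most the length of $J$, so they still form a track. Every overlap between different tracks is excluded by Lemma 2 or by (F3).

Finally, group the bottom track in $J\setminus J_L$ and the top track in $J\setminus J_H$. This is safe by (F3), since all middle items in the first interval are raised and all those in the second are unraised. ∎

## 4 Structure Result

### 4.1 Packings of constant height

**Lemma 4** (Structure Lemma)**.** *There is a computable function $f:\mathbb N\to\mathbb N$ with the following property. Every set of items with integral sizes that has a packing in $[0,W]\times[0,4s]$ has a packing in $[0,W]\times[0,5s]$ that consists of at most $f(s)$ rows.*

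*Proof.* Let $C$ be a constant that depends only on $s$ and is fixed in Step 5. None of the factors hidden in $O_s(\cdot)$ below depends on $C$.

*Step 1: Thick and thin items.* Let $w_1\ge w_2\ge\dots$ be the item widths, continued by zeros. Their sum is at most $4sW$, since all heights are at least $1$. There is an index $k\le k_0:=\lceil e^{4sC}\rceil$ with $w_k\le W/(Ck)$, for otherwise the sum would exceed $(W/C)\ln k_0\ge 4sW$.

Call the $k-1$ widest items *thick* and the others *thin*. With $\omega:=W/(Ck)$, every thin item has width at most $\omega$, and
$$k\omega=W/C. \tag{1}$$
For the rest of the proof, the words tall and short refer to thin items only.

*Step 2: Boxes and the extra height.* The vertical lines through the sides of the thick items cut $[0,W]\times[0,4s]$ into fewer than $2k$ *slabs*. A tall item that crosses a slab border is called *unmovable*. A thick item that meets a slab covers its whole width, so the thick items divide each slab into $O_s(1)$ *boxes*.

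One box in each slab is the *main box*. Its floor is the upper edge of the highest thick item in the slab with lower edge less than $2s$, or $0$ if there is none. Its ceiling is the lower edge of the next thick item above, or $4s$ if there is none. The main box may have height zero. All other boxes are *side boxes*. Each side box lies strictly below or strictly above the line $y=2s$. Hence each of its columns meets at most one tall item.

Raise every item with lower edge at least $2s$ by $s$, and extend the packing area to height $5s$. This creates no overlap. Each side box stays in place or moves up together with its contents, and each main box grows by $s$.

Let $V$ be the area that short items cover inside the main boxes. The widths of the main boxes sum to $W$. So once the short items are removed, the free area in the main boxes is at least $V+sW$.

*Step 3: Side boxes.* In a side box, the columns that meet no unmovable item form an interval, the *core*. The core misses a width of at most $2\omega$. The *pattern* of a core column is the set of extents of the items that it meets in this box. There are $O_s(1)$ patterns, and each contains at most one tall extent.

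Remove all short items from the packing, but remember the patterns. In each core, permute the patterns so that those with the same tall extent are consecutive and equal patterns are consecutive. The columns with a given tall extent now form an interval. Its length is the total width of the movable tall items of this box with that extent, and we place these items there as one row.

Each maximal run of equal patterns, together with a short extent in that pattern, defines an empty rectangle, which we call a *slot*. In total there are $O_s(k)$ slots, and they are disjoint. For each $h\le s$, the slots of height $h$ have exactly the area that short items of height $h$ covered in the cores.

Fill the slots of height $h$ one after another with short items of height $h$, each with one row. Either all these items are placed, or each such slot has an unused width of less than $\omega$. The parts of the side boxes outside the cores have total area $O_s(k\omega)$. Summing over $h$, the short items that remain unplaced have total area at most
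$$V+O_s(k\omega). \tag{2}$$

*Step 4: Main boxes.* Apply Lemma 3 to the tall items meeting a main box, with the slab as $K$. The top items have already been raised in Step 2. The items stay inside the enlarged box, because none is raised by more than $s$ in total. In each column, the tracks appear in the order bottom, middle, top. We count each unmovable item as a row of its own.

Push the movable bottom rows down to the floor of the box and the movable top rows up to its ceiling. The ends of all rows in the box divide the slab into $O_s(1)$ *segments*. Within a segment, each track is either absent or present throughout with a single extent. Lower every movable middle item that is contained in one segment until it rests on the bottom row of that segment or on the floor. The box still contains $O_s(1)$ rows.

Ignore the columns that meet an unmovable item of this box or a middle item crossing the end of a segment. Their total width is $O_s(\omega)$. In each segment, the other columns are consecutive, and their free space in the box is a single rectangle, which we call a *gap*. Over all main boxes we obtain $O_s(k)$ gaps. Their total width is at most $W$, and their total area is at least $V+sW-O_s(k\omega)$.

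*Step 5: The remaining short items.* Fill the gaps one after another by NFDH, and suppose that an item is left over. By the integral case of Lemma 1(b), each gap $G$ then has an unused area of at most $5s\omega+(s-1)w(G)$. So the area packed into the gaps is at least
$$V+sW-(s-1)W-O_s(k\omega)=V+W-O_s(k\omega).$$
Comparing this with (2) gives $W\le c\,k\omega$ for a constant $c$ that depends only on $s$. For $C:=c+1$, this contradicts (1). Hence all items are packed.

Each gap holds at most $5s$ shelves, and each shelf consists of at most $s$ rows. Together with the thick items, the tall rows and the slots, this gives $O_s(k)$ rows. Since $k\le k_0$, the lemma follows. ∎

### 4.2 Arbitrary instances

Let $1/\varepsilon\ge3$ be an integer, and let $T\ge a(\mathcal I)/W$ be a guess for the optimal height. We scale the heights so that $T=1$, and from now on we allow real $y$-coordinates. For $\delta\le\varepsilon$ with $1/\delta\in\mathbb N$, define
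$$\lambda:=\frac{(\varepsilon\delta)^3}{4},\qquad s:=\frac{1+3\varepsilon}{4\lambda},\qquad \mu=\mu(\delta):=\frac{\lambda^2}{f(s)+1}.$$
The numbers $s$, $\varepsilon/\lambda$ and $1/\mu$ are integers, and $s\le 1/(2\lambda)$. A rectangle is *on the grid* if its $x$-coordinates are integers and its $y$-coordinates are multiples of $\lambda$. A *layer* is the part of the strip between two consecutive multiples of $\lambda$. We call an item $i$

- *big* if $h(i)>\delta$,
- *horizontal* if $h(i)\le\mu$ and $w(i)>\delta W$,
- *small* if $h(i)\le\mu$ and $w(i)\le\mu W$, and
- *medium* otherwise.

**Medium items.** Let $\delta_1:=\varepsilon$ and $\delta_{j+1}:=\mu(\delta_j)$. An item is medium for at most two of these values of $\delta$, once because of its height and once because of its width. So for some $j\le2/\varepsilon$, the medium items have area at most $\varepsilon W$. We fix this $\delta=\delta_j$. By Lemma 1(a), the medium items fit into an extra height of $3\varepsilon$.

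**The rounded instance.** Stack the horizontal items by nonincreasing width, with the widest at the bottom. The stack has height at most $1/\delta$. Cut it at the multiples of $\lambda$ into $m\le1/(\delta\lambda)$ pieces. Let *block* $j$ be a rectangle of height $\lambda$ whose width $b_j$ is the largest width in piece $j$. The items that are not cut fit into their blocks. The cut items fit into an extra height of $m\mu\le\varepsilon$.

The rounded instance $\mathcal R$ consists of the blocks and of the big items, with heights rounded up to multiples of $\lambda$. The rounding enlarges a big item by a factor of at most $1+\varepsilon$. Block $j+1$ has at most the area of piece $j$. Writing $\mathcal S$ for the set of small items, we get
$$a(\mathcal R)+a(\mathcal S)\le(1+\varepsilon+\lambda)W\le 5s\lambda W-W/4. \tag{3}$$

**Lemma 5.** *If $\mathrm{OPT}\le1$, then $\mathcal R$ has a packing on the grid of height at most $1+3\varepsilon=4s\lambda$.*

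*Proof.* Stretch an optimal packing vertically by the factor $1+\varepsilon$. A big item gains a height of at least $\varepsilon\delta\ge2\lambda$, so its rounded version fits on the grid inside its stretched copy. Place each horizontal item, with its original height, inside its stretched copy. Drop the small and medium items.

In each of the $(1+\varepsilon)/\lambda\le2/\lambda$ layers, choose a horizontal line uniformly and independently at random. Each horizontal item whose interior is hit by the line defines a *cell*, namely the part of the layer that has the same span as the item. The cells are disjoint from one another. They are also disjoint from the big items, because a big item that enters a layer occupies its full height.

Let $X_j$ be the number of cells of width at least $b_j$. The horizontal items of width at least $b_j$ have total height at least $(j-1)\lambda$, so $\mathbb E X_j\ge j-1$. Each layer contributes between $0$ and $1/\delta$ to $X_j$, so $\operatorname{Var}X_j\le2/(\lambda\delta^2)$. With $t:=\varepsilon/\lambda$, Chebyshev's inequality gives
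$$\Pr[X_j<j-1-t]\le\frac{2}{\lambda\delta^2t^2}=\frac{\varepsilon\delta}{2}.$$
At most $1/(\varepsilon\delta)$ indices $j\le m$ satisfy $j\equiv1\pmod t$. So for some choice of the lines, $X_j\ge j-1-t$ holds for all of them. Since $X_j$ is nondecreasing in $j$, we then have $X_j\ge j-2t$ for every $j\le m$.

For $j>2t$, we can therefore put block $j$ into the $(j-2t)$-th widest cell. The at most $2t$ other blocks are stacked on top of the packing, which adds at most $2\varepsilon$ to its height. ∎

**Lemma 6.** *Suppose that at most $f(s)$ disjoint rectangles on the grid leave a free area of at least $a(\mathcal S)+W/4$ in $[0,W]\times[0,5s\lambda]$. Then NFDH packs $\mathcal S$ into this free area.*

*Proof.* In each of the $5s$ layers, the free area consists of at most $f(s)+1$ boxes. We fill them one after another. If an item were left over, Lemma 1(b) would bound the unused area by $2\mu W$ per box. In total this is at most $10s\lambda^2W\le5\lambda W<W/4$. The packed area would then exceed $a(\mathcal S)$, which is impossible. ∎

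## 5 Algorithms

Both algorithms enumerate the positions of the rows and fill them by a dynamic program. The constructions in Lemmas 2–5 are needed only for the analysis. In particular, the algorithms are deterministic. We assume $W\ge2$, since otherwise stacking the items is optimal. A *layout* is a set of at most $f(s)$ disjoint rectangles on the grid inside $[0,W]\times[0,5s\lambda]$.

### 5.1 Strip Packing without Rotations

Let $L:=\max\{a(\mathcal I)/W,\ \max_i h(i)\}$. By Lemma 1(a), we have $L\le\mathrm{OPT}\le3L$. The algorithm performs the following steps for each $T=(1+j\varepsilon)L$ with $j=0,\dots,2/\varepsilon$ and returns the lowest packing found.

1. Scale the heights so that $T=1$. Compute $\delta$, the item classes and $\mathcal R$ as in Section 4.2.
2. For every layout, try to assign each member of $\mathcal R$ to a rectangle of its own height, so that the widths assigned to a rectangle sum to at most its width. If this fails for all layouts, discard $T$.
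3. For one successful layout, place the members of $\mathcal R$ side by side in their rectangles, and shrink each rectangle to its contents. Put the uncut horizontal items into their blocks. Pack the small items by Lemma 6, which applies because of (3).
4. Place the cut horizontal items and the medium items on top. Undo the scaling and round all $y$-coordinates down. This creates no overlap, since the item heights are integers.

*Proof of Theorem 1.* Consider the smallest tested value $T\ge\mathrm{OPT}$. It satisfies $T\le(1+\varepsilon)\mathrm{OPT}$. By Lemma 5, the instance $\mathcal R$ has an integral packing of height at most $4s$ when heights are measured in units of $\lambda$. By Lemma 4, it has a packing of height at most $5s$ with at most $f(s)$ rows. These rows form a layout for which Step 2 succeeds. The resulting packing has height at most
$$\Big(\tfrac54(1+3\varepsilon)+\varepsilon+3\varepsilon\Big)T\le\Big(\tfrac54+8\varepsilon\Big)(1+\varepsilon)\mathrm{OPT}\le\Big(\tfrac54+12\varepsilon\Big)\mathrm{OPT}.$$

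The numbers $s$, $f(s)$ and $m$ are bounded in terms of $\varepsilon$, so there are $W^{O_\varepsilon(1)}$ layouts. For each layout, we process the at most $n+m$ members of $\mathcal R$ one by one. We maintain all reachable vectors of used widths, which have one entry per rectangle. There are at most $(W+1)^{f(s)}$ such vectors, so Step 2 takes $O(n)\cdot W^{O_\varepsilon(1)}$ operations. The other steps take $O_\varepsilon(n\log n)$ operations. Since $W\ge2$, factors that depend only on $\varepsilon$ are absorbed by $W^{O_\varepsilon(1)}$.

Given an accuracy $\varepsilon'\le1$, we run the algorithm with $\varepsilon=1/\lceil12/\varepsilon'\rceil$. ∎

### 5.2 Rotations and Contiguous Moldable Tasks

Here the class of an item depends on its shape, so we leave both choices to the dynamic program.

*Proof of Theorem 2.* Take the lowest shape of each item, and let $L$ be the largest of their heights. Then $L\le\mathrm{OPT}\le nL$. By trying the values $(1+\varepsilon)^jL$, we may assume that we know $T_0$ with $\mathrm{OPT}\le T_0\le(1+\varepsilon)\mathrm{OPT}$.

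Round all heights up to multiples of $u:=\varepsilon T_0/n$. Afterwards the optimum is at most $T:=(1+\varepsilon)T_0$. To see this, order the items of an optimal packing by their lower edges and raise the $i$-th one by $(i-1)u$. We scale the heights, and $u$ with them, so that $T=1$.

We enumerate $\delta\in\{\delta_1,\dots,\delta_{2/\varepsilon}\}$, a layout, and a division of its rectangles of height $\lambda$ into a total of at most $1/(\delta\lambda)$ blocks of integral width. There are $W^{O_\varepsilon(1)}$ choices, and each defines $O_\varepsilon(1)$ bins:

- Each rectangle of height greater than $\lambda$ accepts shapes that are not higher than it, up to a total width equal to its own.
- Each block, and one extra box of width $W$ and height $\varepsilon$, accepts shapes that are not wider than it, up to a total height equal to its own.
- One bin accepts small shapes, up to a total area equal to the free area of the layout minus $W/4$.
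- One bin accepts medium shapes, up to a total area of $\varepsilon W$.

Apply Section 4 to the shapes used in an optimal solution. It shows that, for some choice, every item can be assigned with one of its shapes to a bin without exceeding any capacity. Conversely, every such assignment yields a packing of height at most $(5/4+8\varepsilon)T$, by Lemmas 6 and 1(a).

The load of a bin is an integer of size at most $W$, or a multiple of $u$ of size $O(W)$. It therefore takes $O(nW/\varepsilon)$ values. A dynamic program over the load vectors tries every shape and every bin for each item, and finds an assignment with $(nW)^{O_\varepsilon(1)}$ operations if one exists. Since $T\le(1+\varepsilon)^2\mathrm{OPT}$, rescaling $\varepsilon$ completes the proof. ∎

## 6 Conclusion

We have derived the $(5/4+\varepsilon)$-approximations of Jansen and Rau from one statement about packings of constant height. Its proof uses only sorting and a comparison of areas.

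We have not optimized the constant $O_\varepsilon(1)$ in the exponent of $W$. Our bound on it is a tower of exponentials of height $O(1/\varepsilon)$, whereas the analysis in [9] gives a bound that is doubly exponential in a polynomial of $1/\varepsilon$. It would be interesting to obtain such a bound by an equally short argument.
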